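\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\WF}{\operatorname{WF}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title[Colored Jones polynomials at the first zero]{Colored Jones polynomials at the first zero of the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
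Hikami and Murakami conjectured that the $N$-dimensional colored Jones polynomial at $\exp(c/N)$ converges until $c$ reaches the smallest logarithm of a zero of the Alexander polynomial, and grows polynomially there.
We disprove both assertions and decide them for all genus one two-bridge knots.
For purely imaginary $c$ we prove a corrected statement for arbitrary knots: convergence persists as long as no zero and no irreducible $SU(2)$ representation is met, and at a simple zero so reached the growth is $N^{k/(k+1)}$ with an explicit constant.
If the bridge number exceeds six, $\exp(c/N)$ may have to be rounded to a root of unity.
\end{abstract}
\maketitle

\section{Introduction}
For a knot $K$, write $J_N(K;q)$ for the zero-framed colored Jones polynomial of dimension $N$, equal to $1$ on the unknot, and $\Delta(t)$ for the symmetric Alexander polynomial with $\Delta(1)=1$.
The volume conjecture \cite{Ka,MM} concerns the exponential growth of $J_N(K;e^{c/N})$ at $c=2\pi i$.
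For small $c$ there is no growth: S.~Garoufalidis and T.~L\^e \cite{GL} proved that
\begin{equation}\label{eq:GL}
  \lim_{N\to\infty}J_N(K;e^{c/N})=\frac1{\Delta(e^c)}
\end{equation}
uniformly in a neighborhood of $c=0$ that depends on $K$.

Call a zero $c$ of $\Delta(e^c)$ \emph{minimal} if $|c|$ is as small as possible.
K.~Hikami and H.~Murakami \cite{HM} showed that at a minimal zero the sequence is asymptotic to an explicit multiple of $N^{2/3}$ for the figure-eight knot, and of $N^{1/2}$ for torus knots.
They proposed the following.
\begin{conj}[{\cite[Conjecture~1.4]{HM}}]\label{conj}
For every knot $K$ and every minimal zero $c$,
\begin{itemize}
\item[(A)] $J_N(K;e^{c/N})$ grows polynomially, and
\item[(B)] $J_N(K;e^{tc/N})\to1/\Delta(e^{tc})$ for $0\le t<1$.
\end{itemize}
\end{conj}
Torus knots were studied further in \cite{HM2}.
Recently H.~Fang \cite{Fa} found the growth $N^{1/2}$ for the chiral twist knots with real zeroes, at one of their two minimal zeroes.
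At roots of unity, L.~Charles and J.~March\'e \cite[Theorem~6.4]{CM} derived a range of convergence governed by $SU(2)$ representations from two conjectures on the knot state, which they studied for the figure-eight knot and torus knots.

We first establish that range for every knot, without those conjectures, and find the behavior at its end.
Let $\mu$ and $\lambda$ be the meridian and the longitude, with $\lambda\mu$ the curve of framing $+1$.
Our convention is $q=A^4$, where $A$ is the Kauffman bracket variable.
An $SU(2)$ representation of the knot group can be conjugated so that
\[
  \mu\mapsto\diag(e^{i\theta/2},e^{-i\theta/2}),\qquad
  \lambda\mapsto\diag(\ell,\ell^{-1}),\qquad 0\le\theta\le2\pi,
\]
and we call $\theta$ its \emph{angle}.
Let $B$ be the bridge number of $K$.
A sequence $h_N$ is \emph{admissible for $\theta$} if $Nh_N=\theta+O(1/N)$ and either $B\theta<2\pi$ or every $2\pi/h_N$ is an integer.
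Thus $h_N=\theta/N$ is admissible if $B\theta<2\pi$, and $h_N=2\pi/\lfloor2\pi N/\theta\rfloor$ always is.

\begin{thm}\label{thm:limit}
Let $K$ be any knot and $0<\theta<\pi$.
Suppose that for $0<\theta'\le\theta$ we have $\Delta(e^{i\theta'})\ne0$ and there is no irreducible $SU(2)$ representation of angle $\theta'$.
Then $J_N(K;e^{ih_N})\to1/\Delta(e^{i\theta})$ for every sequence $h_N$ admissible for $\theta$.
\end{thm}

If $e^{i\theta_0}$ is a simple zero of $\Delta$, an arc of irreducible $SU(2)$ representations leaves the abelian ones at the angle $\theta_0$ \cite{FK}.
Unless the angle is constant on it, Lemma~\ref{lem:local} shows that the arc has a parameter $v>0$ with
\begin{equation}\label{eq:arc}
  \ell=e^{\varepsilon iv},\qquad\theta=\theta_0+\kappa v^k+O(v^{k+1}),
  \qquad\varepsilon=\pm1,\quad k\ge1,\quad\kappa\ne0.
\end{equation}

\begin{thm}\label{thm:growth}
Let $K$ be any knot for which $\Delta(e^{i\theta})$ has a least positive zero $\theta_0$.
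Suppose that this zero is simple and that there is no irreducible $SU(2)$ representation of angle at most $\theta_0$.
Then $\kappa>0$, and for every sequence $h_N$ admissible for $\theta_0$,
\[
  J_N(K;e^{ih_N})\underset{N\to\infty}{\sim}
  \exp\left(\frac{\varepsilon k\pi i}{2k+2}\right)
  \frac{\Gamma\bigl(\frac{k+2}{k+1}\bigr)}{|\Delta'(e^{i\theta_0})|}
  \left(\frac{k+1}{\kappa}\right)^{\frac1{k+1}}
  \left(\frac N{\theta_0}\right)^{\frac k{k+1}}.
\]
\end{thm}

The conjecture itself is false.
Let $K_{a,b}$ be the double twist knot with $a$ and $b$ full twists, so that $\Delta(t)=1+ab(t-2+t^{-1})$.
Up to mirror image, the genus one two-bridge knots are the $K_{a,\pm b}$ with $a\ge b\ge1$.
For example $K_{2,1}=5_2$, $K_{1,-1}=4_1$ and $K_{2,-1}=6_1$.
The chirality of $K_{a,-b}$ is fixed by \eqref{eq:Habiro}.

\begin{thm}\label{thm:twist}
Let $a\ge b\ge1$.
Define $\theta_0\in(0,\pi)$ and $\xi>0$ by $2-2\cos\theta_0=2\cosh\xi-2=1/(ab)$.
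\begin{enumerate}
\item Conjecture~\ref{conj} holds for $K_{a,b}$. With a sign depending on the chirality,
\[
  J_N(K_{a,b};e^{i\theta_0/N})\sim
  e^{\pm\pi i/4}\sqrt{\frac{3\pi ab\,N}{(a+b)(4ab-1)\theta_0}}.
\]
\item Conjecture~\ref{conj} holds for $K_{a,-a}$, and
\[
  J_N(K_{a,-a};e^{\pm\xi/N})\sim
  \Gamma\left(\frac43\right)\left(\frac{180a^2}{(4a^2+1)(11a^2+1)}\right)^{\frac13}
  \left(\frac N\xi\right)^{\frac23}.
\]
\item Let $a>b$. For $K_{a,-b}$, both {\rm(A)} and {\rm(B)} hold at $c=-\xi$, and
\[
  J_N(K_{a,-b};e^{-\xi/N})\sim\sqrt{\frac{3\pi ab\,N}{(a-b)(4ab+1)\xi}}.
\]
Both fail at $c=\xi$: the sequence $J_N(K_{a,-b};e^{c/N})$ grows exponentially for every real $c$ near $\xi$.
\end{enumerate}
\end{thm}

Restricting to purely imaginary zeroes does not save the conjecture.
In particular, the hypothesis on representations cannot be dropped from Theorem~\ref{thm:limit}.

\begin{thm}\label{thm:pretzel}
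The minimal zeroes of the pretzel knot $P(-3,7,7)$ are $\pm i\arccos(3/4)$.
For this knot {\rm(B)} fails for values of $t$ arbitrarily close to $1$.
\end{thm}

\begin{rem}
We add some comments on the scope of these results.
\begin{itemize}
\item A minimal zero always satisfies $|c|\le\pi/3$.
Indeed $\Delta(e^c)=\prod_j(1+4\nu_j\sinh^2(c/2))$ with $\prod_j\nu_j$ a nonzero integer, so some $|\nu_j|\ge1$, and $|\operatorname{arcsinh}z|\le\arcsin|z|$.
Hence if $B\le6$ and $c$ is purely imaginary, $h_N=t|c|/N$ is admissible for all $0<t\le1$, and no rounding is needed.
\item For the torus knot $T(a,b)$ the description of the representations in \cite{Kl} gives $\theta_0=2\pi/(ab)$, $k=1$, $\kappa=2/(ab)$ and $\varepsilon=-1$.
Theorem~\ref{thm:growth} then becomes \cite[Theorem~1.2]{HM}.
In Theorem~\ref{thm:twist}, the case $a=1$ of (2) is \cite[Theorem~1.1]{HM}, and the case $b=1$, $c=-\xi$ of (3) is due to Fang \cite{Fa}.
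\item By \eqref{eq:Habiro}, $J_N(6_1;q)\ge1$ for $q>0$.
So for the connected sum of $6_1$ with its mirror image, (A) and (B) fail at every minimal zero.
\item We do not treat multiple zeroes, and we do not know whether (A) can fail at a purely imaginary minimal zero.
\end{itemize}
\end{rem}

\section{Recursions}\label{sec:rec}
The purpose of this section is to construct an approximate recursion for the colored Jones polynomial that involves only the $SU(2)$ representations.
Exact recursions were obtained from skein modules in \cite{FGL,Le}, and were treated microlocally in \cite{CM}.
We use unitarity to discard the other representations.

Let $K$ be nontrivial.
Here and in the next two sections we fix $\Theta\in(0,\pi)$ and let $h\to+0$ along a sequence.
We assume that either $B\Theta<2\pi$ or $2\pi/h$ is always an integer.
We put $J_n:=J_n(K;e^{ih})$ for $nh\le\Theta$.
For Theorems~\ref{thm:limit} and~\ref{thm:growth} we take $h=h_N$, and $\Theta$ slightly larger than $\theta$ or $\theta_0$.

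Let $X$ be the $SL(2;\C)$ character scheme of the knot group, with nilpotents retained.
Writing $\tr\mu=m+m^{-1}$ with $m=e^{i\theta/2}$ and $\theta$ near $(0,\pi)$, we regard $\theta$ and
\begin{equation}\label{eq:ell}
  \ell=\frac{\tr(\lambda\mu)-m^{-1}\tr\lambda}{m-m^{-1}}
\end{equation}
as analytic functions on $X$.
Let $X_\theta$ be the fiber over $\theta$.
Characters of $SU(2)$ representations are called unitary.
An angle $\theta$ is \emph{tame} if every unitary character of angle $\theta$ is an isolated point of $X_\theta$.

\begin{prop}\label{prop:rec}
Let $\theta_*\in(0,\Theta)$ be tame, and let $F$ be the product of the local rings of $X_{\theta_*}$ at its unitary characters.
Let $s=(s_1,\dots,s_r)^T$, with $s_j\in\C[X]$ and $s_1=1$, give a basis of $F$.
Then there are an interval $I$ of tame angles around $\theta_*$, matrices $M_0,M_1,\dots$ analytic on $I$, and vectors $Y_n=O(h^{-B})$ in $\C^r$ with first entry $J_n$, such that for every $R$
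\begin{equation}\label{eq:rec}
  Y_{n+1}=\sum_{j<R}h^jM_j(nh)\,Y_n+O(h^{R-B})\qquad(nh\in I).
\end{equation}
Moreover $\ell s=M_0(\theta)s$ on $X$ near those characters.
\end{prop}

We first introduce Hilbert spaces.
Put $A=-e^{ih/4}$ and $[n]=\sin(nh/2)/\sin(h/2)$.
On the skein space of a ball with $2j$ boundary points consider the form $(x,y)=(-1)^j\langle x\cup\bar y\rangle$, where $\bar y$ is the mirror image of $y$ with conjugated coefficients.
It is a positive multiple of the Markov trace form of the Temperley--Lieb algebra with parameter $2\cos(h/2)$.
So it is positive semidefinite if $(j+1)h\le2\pi$ or if $2\pi/h$ is an integer \cite{Jo,We}.
Our assumption covers $j=B(n-1)$ and $j=B(n-1)+1$, because $B\ge2$.
Let $\cH_n$ be the quotient by the null space for $j=B(n-1)$.

Let $\Sigma$ be a bridge sphere with its $2B$ holes, and $\cS$ its skein algebra over $\C[A^{\pm1}]$.
It acts on $\cH_n$, with $n-1$ strands passing through each hole.
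At $A=-1$ a skein module becomes the coordinate ring of the character scheme, a knot $\gamma$ corresponding to $-\tr\gamma$ \cite{Bu,PS}.
We call this specialization the \emph{symbol}, and write $X(\Sigma)$ for the character scheme of $\Sigma$.

Every loop in $\Sigma$ is represented by a knot whose operator creates a pair of strands, braids one of them along the loop, and annihilates the pair.
Braids act unitarily, and creation and annihilation have norm $\sqrt{[2]}$.
So this operator has norm at most $2$.
In particular simple closed curves, which generate $\cS$, act by uniformly bounded self-adjoint operators.
Let $\cO(I)$ be the ring of functions analytic near a closed interval $I\subset(0,\Theta)$.
It acts on $\cH_n$ by evaluation at $nh\in I$.

\begin{lem}\label{lem:inv}
Suppose that the symbol of $g\in\cO(I)\otimes\cS$ does not vanish at $(\theta,\chi)$ whenever $\theta\in I$ and $\chi\in X(\Sigma)$ is unitary.
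Then for small $h$ and $nh\in I$, $g$ has a uniformly bounded inverse on $\cH_n$.
\end{lem}
\begin{proof}
Consider the $C^*$-algebra of bounded families of operators on the $\cH_n$, $nh\in I$, modulo those that tend to $0$ with $h$.
The image of an element of $\cO(I)\otimes\cS$ depends only on its symbol, so these images generate a commutative $C^*$-algebra.
A character of this algebra is the evaluation at some $(\theta,\chi)\in I\times X(\Sigma)$.
By the norm bound, $|\chi(\gamma)|\le2$ for every loop $\gamma$.
A semisimple representation with bounded character has relatively compact image, so $\chi$ is unitary.
Thus the Gelfand transform of $g$ has no zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Cable the two trivial tangles of $K$ by $n-1$ strands and insert Jones--Wenzl idempotents.
This gives vectors $u_n,w_n\in\cH_n$ of norm $[n]^{B/2}$.
Put $Z_n(T):=(Tu_n,w_n)$.
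With suitable framing and sign of $w_n$, the value $Z_n(T)$ for a skein $T$ is $(-1)^{n-1}$ times the bracket of $T$ together with the colored zero-framed $K$.
It depends only on the class of $T$ in the knot exterior, and $Z_n(1)=[n]J_n$.

The exterior is obtained from $\Sigma\times[-1,1]$ by attaching $2$-handles on both sides.
Its skein module is therefore the quotient of $\cS$ by handle slides \cite{Pr}.
A relation $T$ coming from a lower handle satisfies $Tu_n=0$, and one from an upper handle satisfies $T^*w_n=0$.
Also a meridian acts on $u_n$ by $-2\cos(nh/2)$.
Put
\[
  \cR:=\bigl(\cO(I)\otimes\C[X]\bigr)/(\tr\mu-m-m^{-1}).
\]
It follows that the kernel of $\cO(I)\otimes\C[X(\Sigma)]\to\cR$ is generated by the symbols $f_1,\dots,f_p$ of finitely many operators $T$ with $Tu_n=0$ or $T^*w_n=0$.

The ring of analytic germs at $\theta_*$ is Henselian.
Over it, isolated points of the closed fiber of a scheme of finite type split off as a finite open and closed subscheme \cite[18.5.11]{EGA}.
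So, over germs, there is an idempotent $e$ such that $e\cR$ is a finite module with fiber $F$.
By Nakayama's lemma the $s_j$ generate it.
Let a bar denote the antilinear involution that fixes $\theta$ and all traces.
Then $\bar e$ is a unit of $e\cR$, because it equals $1$ at every maximal ideal of $e\cR$.
These facts amount to finitely many identities, so they hold over $\cO(I)$ for small $I$.
By compactness we may assume that $e=1$ at all unitary characters with angle in $I$.
These angles are then tame.

Lift $e$ to $\cO(I)\otimes\C[X(\Sigma)]$, and choose $g$ with symbol $e\bar e+\sum f_j\bar f_j$.
Lemma~\ref{lem:inv} applies to $g$.
Let $\cA$ be the algebra of bounded families generated by $\cS$, $g^{-1}$, and the functions of $(\theta,h)$ analytic near $I\times\{0\}$.
Its generators commute modulo $h\cA$, so $\cA/h\cA$ is commutative.
Put
\[
  \cN:=\{T\in\cA\mid Tu_n=0\text{ for all }n,h\}+\{T\in\cA\mid T^*w_n=0\text{ for all }n,h\}.
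\]
This is the sum of a left ideal and a right ideal, so $\cN+h\cA$ is a two-sided ideal.
We obtain a ring homomorphism $\cR\to\cA/(\cN+h\cA)$.
The image of $e\bar e$ is the invertible class of $g$, so the idempotent $e$ maps to $1$.
Since $\bar e$ is a unit of $e\cR$, the class of $g^{-1}$ lies in the image.
Thus $e\cR\to\cA/(\cN+h\cA)$ is onto.
Lifting the $s_j$ to $\cS$, we get
\[
  \cA=\sum_j\cO(I)s_j+\cN+h\cA.
\]
Now $Z_n$ vanishes on $\cN$, and $Z_n(T)=O(h^{-B})$ for $T\in\cA$.
Iterating the decomposition, we find for each $T\in\cA$ functions $a_{lj}\in\cO(I)$ with
\begin{equation}\label{eq:reduce}
  Z_n(T)=\sum_{l<R}\sum_jh^la_{lj}(nh)Z_n(s_j)+O(h^{R-B}).
\end{equation}

Finally, let $\nu$ be the peripheral curve $\lambda\mu$.
The fusion and twist rules in a neighborhood of $K$ give, with $m=e^{inh/2}$,
\begin{align*}
  Z_n(\lambda s_j)&=-Z_{n+1}(s_j)-Z_{n-1}(s_j),\\
  Z_n(\nu s_j)&=-e^{ih/4}\bigl(mZ_{n+1}(s_j)+m^{-1}Z_{n-1}(s_j)\bigr).
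\end{align*}
Hence $Z_{n+1}(s_j)=Z_n(T_j)$, where $T_j=(m^{-1}\lambda-e^{-ih/4}\nu)s_j/(m-m^{-1})$.
By \eqref{eq:ell} the symbol of $T_j$ is $\ell s_j$.
Apply \eqref{eq:reduce} to a lift of $T_j$ to $\cA$, taking the leading coefficients from an expression for $\ell s_j$ in $e\cR$.
Since $[n]/[n+1]=1+O(h)$ is analytic in $(nh,h)$, the vectors $Y_n:=(Z_n(s_j)/[n])_j$ satisfy \eqref{eq:rec}.
\end{proof}

\section{Abelian characters}
We now deduce Theorem~\ref{thm:limit}.
We need the structure of $X$ along the abelian characters.
It is essentially known \cite{FK,HPS}; we include a proof because we need it for the scheme, with the longitude as a coordinate.

\begin{lem}\label{lem:local}
Let $\chi_0$ be the abelian character of angle $\theta_0\in(0,\pi)$, and put $x=\theta-\theta_0$.
\begin{enumerate}
\item If $\Delta(e^{i\theta_0})\ne0$, the analytic local ring of $X$ at $\chi_0$ is $\C\{x\}$.
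\item If $e^{i\theta_0}$ is a simple zero, there are a sign $\varepsilon$ and a real analytic $\phi$ with $\phi(0)=0$ such that, writing $\ell=e^{\varepsilon iv}$, this ring is $\C\{x,v\}/\bigl(v(x-\phi(v))\bigr)$.
The irreducible unitary characters near $\chi_0$ are those with $x=\phi(v)$ and $v>0$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:limit}, assuming Lemma~\ref{lem:local}]
Let $\theta_*$ be the supremum of the $\theta'\le\Theta$ for which
\begin{equation}\label{eq:unif}
  \max_{nh\le\theta'}\bigl|J_n-1/\Delta(e^{inh})\bigr|\longrightarrow0\qquad(h\to0).
\end{equation}
We have $\theta_*>0$ by \eqref{eq:GL}, since $J_n\to1$ for each fixed $n$.
It suffices to show that $\theta_*>\theta$.

Suppose not.
Then the only unitary character of angle $\theta_*$ is abelian, and it is a reduced isolated point of $X_{\theta_*}$.
Proposition~\ref{prop:rec} applies with $r=1$ and $M_0=1$, and gives
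\[
  J_{n+1}=\bigl(1+hM_1(nh)+O(h^2)\bigr)J_n+O(h^2)\qquad(nh\in I).
\]
Take $\theta_1<\theta_*$ in the interior of $I$.
Uniformly for $nh\ge\theta_1$ in $I$, we obtain
\[
  J_n=\frac1{\Delta(e^{i\theta_1})}\exp\left(\int_{\theta_1}^{nh}M_1\right)+o(1).
\]
The main term is an analytic function of $nh\in I$.
It equals $1/\Delta(e^{inh})$ on $(\theta_1,\theta_*)$, and hence on $I$.
So \eqref{eq:unif} holds beyond $\theta_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
A Seifert surface with handlebody complement gives a presentation \cite{Lin}
\[
  \langle y_1,\dots,y_{2g},\mu\mid\mu a_j^+\mu^{-1}=a_j^-\ (1\le j\le2g)\rangle,
  \qquad\lambda^{\pm1}=\prod_j[a^+_{2j-1},a^+_{2j}].
\]
The exponent sum matrices of the words $a_j^+$ and $a_j^-$ are a Seifert matrix $V$ and $V^T$.
Consider the representations
\[
  \mu\mapsto\diag(m,m^{-1}),\qquad
  y_j\mapsto\exp\begin{pmatrix}z_j&z_j^+\\z_j^-&-z_j\end{pmatrix}
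\]
with $x,z,z^\pm$ small.
Since the meridian has distinct eigenvalues, the local ring of $X$ consists of the invariants of the diagonal torus in the local ring of this space.
With $t=m^2$, the parts of the relations linear in $z,z^\pm$ are $(V-V^T)z$ and $(t^{\pm1}V-V^T)z^\pm$.
In case (1) all three matrices are invertible, and the implicit function theorem gives $z=z^\pm=0$.

In case (2), let $k_+$ be a unit vector spanning the kernel of $tV-V^T$ at $x=0$.
Put $k_-=\overline{k_+}$ and $\zeta_\pm=k_\mp^Tz^\pm$.
The implicit function theorem equivariantly eliminates all variables except $x,\zeta_+,\zeta_-$, and all equations except two.
These have the form $\zeta_\pm F_\pm(x,y)=0$ with $y=\zeta_+\zeta_-$.
Here $F_\pm(x,0)$ is a unit times $\det(t^{\pm1}V-V^T)$, so it has a simple zero.
The invariant ring is $\C\{x,y\}/(yF_+,yF_-)$.

The invariant function $\log\ell$ vanishes when $\zeta_\pm=0$, so it is divisible by $y$.
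At $x=0$, the commutator formula for $\lambda$ shows that its quadratic part is
\[
  \pm(Vk_+)^T(V-V^T)^{-1}(Vk_-)\,y=\pm\frac{k_-^TVk_+}{1-t^{-1}}\,y.
\]
The vector $k_-^T$ spans the left kernel of $tV-V^T$, so $k_-^TVk_+\ne0$ because the zero is simple.
Thus $x$ and $\log\ell$ are coordinates on the $(x,y)$-plane.
For a unitary representation $\zeta_-=-\overline{\zeta_+}$, so $y<0$ if it is irreducible.
Therefore the real number $-i\log\ell$ has a constant sign $\varepsilon$ on the irreducible unitary characters near $\chi_0$.

Each $F_\pm$ is a unit times $x-\phi_\pm(v)$ with $\phi_\pm$ analytic.
By \cite{FK}, $\chi_0$ is the end of an arc of irreducible unitary characters.
Along it $v$ takes all small positive values, and $x=\phi_+(v)=\phi_-(v)$ is real.
This proves (2).
\end{proof}

\section{Zeroes on the unit circle}
This section is devoted to Theorem~\ref{thm:growth}.
We derive it from a more general statement, which will also serve for Theorem~\ref{thm:pretzel}.

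Let $e^{i\theta_0}$ be a simple zero of $\Delta$ with $0<\theta_0<\Theta$.
Taking the mirror image conjugates $J_n$ and inverts $\ell$, so we may assume $\varepsilon=1$.
Put
\[
  x_n:=nh-\theta_0,\qquad u:=h\sum_{0<nh\le\Theta}J_n\,\delta(x-x_n),\qquad
  d:=-\frac{\partial}{\partial\theta}\Delta(e^{i\theta})\Big|_{\theta=\theta_0}.
\]
Let $\Phi$ be a real smooth function of compact support with $\Phi(0)=0$ and $\Phi'=\phi$ near $0$.
We use the semiclassical calculus on the $(x,v)$-plane \cite{Zw}.
Thus $D=-i\partial_x$, the operator $hD$ has symbol $v$, all symbols have expansions in powers of $h$, and $\WF$ is the semiclassical wave front set.
Microlocal equalities hold modulo $O(h^\infty)$.

\begin{prop}\label{prop:model}
Assume the following.
\begin{itemize}
\item[(a)] The angle $\theta_0$ is tame, and no irreducible unitary character of angle $\theta_0$ has $\ell=1$.
\item[(b)] $u\to1/\Delta(e^{i(\theta_0+x)})$ as distributions on an open set $G\subset(-\infty,0)$ with $0\in\overline G$.
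\end{itemize}
Then microlocally near $(0,0)$
\begin{equation}\label{eq:model}
  u=\frac{C(h)}h\int_0^\infty\mathsf a(x,v;h)\,e^{i(xv-\Phi(v))/h}\,(v/h)^{i\alpha(h)}\,dv,
\end{equation}
where $C(h)\to i/d$, $\alpha(h)=O(h)$, and $\mathsf a$ is a compactly supported symbol with $\mathsf a(0,0;0)=1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:growth}, assuming Proposition~\ref{prop:model}]
The hypothesis forces $\phi(v)>0$ for small $v>0$.
So $\kappa>0$, and (a) holds by Lemma~\ref{lem:local}.
Condition (b) follows from \eqref{eq:unif}.
Since $\theta_0$ is the first zero, $d=|\Delta'(e^{i\theta_0})|$.

The system \eqref{eq:rec} at $\theta_0$ is elliptic at $(0,v)$ unless $e^{iv}=1$.
Let $\psi(v)$ be a cutoff function equal to $1$ near $0$ with small support, and let $\chi(x)$ be another one with much smaller support.
Then $\widehat{\chi u}(v/h)=O(h^\infty)$ wherever $|v|\le\pi$ and $\psi(v)\ne1$.
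By Fourier inversion,
\[
  J_N=\frac1{2\pi h}\int_{-\pi}^{\pi}\widehat{\chi u}(v/h)\,e^{ix_Nv/h}\,dv
  =\bigl(\psi(hD)\chi u\bigr)(x_N)+O(h^\infty).
\]
The function $\psi(hD)\chi u$ is given pointwise by \eqref{eq:model} up to $O(h^\infty)$, with a new symbol $\mathsf a$ that is supported in small $v$ and still has $\mathsf a(0,0;0)=1$.
Replacing $(v/h)^{i\alpha}$ by $1$ changes the integral by $O(h|\log h|)$.
Since $x_N=O(h)$, the amplitude $\mathsf a(x_N,v;h)e^{ix_Nv/h}$ is bounded in $C^\infty$ and tends to $1$ at $v=0$.
As $\Phi(v)\sim\kappa v^{k+1}/(k+1)$, stationary phase at an end point \cite[\S2.9]{Er} gives
\[
  J_N\sim\frac i{dh}\,\Gamma\left(\frac{k+2}{k+1}\right)e^{-\frac{\pi i}{2k+2}}
  \left(\frac{(k+1)h}\kappa\right)^{\frac1{k+1}}.
\]
This is the assertion, because $h\sim\theta_0/N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Form a vector valued distribution from the $Y_n$ as $u$ is formed from the $J_n$.
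Then \eqref{eq:rec} is a pseudodifferential system with principal symbol $e^{iv}-M_0$.
The eigenvalues of $M_0(\theta_*)$ are the values of $\ell$ at the unitary characters of angle $\theta_*$.
We apply this at every $\theta_*$ near $\theta_0$.
By ellipticity, (a) and Lemma~\ref{lem:local}, near the origin we have
\begin{equation}\label{eq:WF}
  \WF(u)\subset\{v=0\}\cup\{x=\phi(v),\ v\ge0\}.
\end{equation}

\emph{A scalar equation.}
Take $\theta_*=\theta_0$ and put $\mathsf M(x,v)=e^{iv}-M_0(\theta_0+x)$.
By (a) and Lemma~\ref{lem:local}, the part of $F$ on which $\ell-1$ is nilpotent is $\C[v]/(v^{k+1})$.
So $\mathsf M(0,0)$ has corank one, and $\det\mathsf M(0,v)$ vanishes to order exactly $k+1$.
The identity $\mathsf Ms=0$ shows that $\det\mathsf M$ vanishes on both branches of $X$ at $\chi_0$.
It is therefore a unit times $v(x-\phi(v))$.

The kernel of $\mathsf M(0,0)$ is spanned by $s(\chi_0)$, whose first entry is $1$.
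So the last $r-1$ columns are independent, and we can solve $r-1$ of the equations microlocally for the last $r-1$ unknowns.
After division by an elliptic factor, the remaining equation reads $Pu=0$ near the origin, where $P$ has principal symbol $v(x-\phi(v))$.

\emph{A normal form.}
We proceed as in \cite{CP}.
Put $U=e^{i\Phi(hD)/h}$.
By Egorov's theorem $UPU^{-1}$ has principal symbol $xv$.
Write $Dx$ for the operator $f\mapsto D(xf)$.
Suppose that our operator has been brought to the form $h(Dx+\alpha)+h^{j+1}Q$, where $j\ge0$ and $\alpha$ is a polynomial in $h$.
Write the principal symbol of $Q$ as
\[
  q_0+xq_1(x)+vq_2(v)+xvq_3(x,v).
\]
Conjugation by an operator with symbol $\exp(h^jf)$ adds $-i(x\partial_xf-v\partial_vf)$ to it, which removes $q_1$ and $q_2$ for a suitable $f$.
Left multiplication by an operator with symbol $1-h^{j+1}q_3$ removes $q_3$, and $q_0$ is absorbed in $\alpha$.

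By induction and Borel's lemma we obtain a number $\alpha=\alpha_0+O(h)$ and an operator $E$, with principal symbol $e$ and $e(0,0)=1$, such that
\begin{equation}\label{eq:normal}
  (Dx+\alpha)w=0,\qquad w:=E^{-1}Uu,
\end{equation}
microlocally on a square $|x|,|v|<2\eta$.
We take the parametrix $E^{-1}$ with symbol supported near the origin.
Then $w$ is smooth, and \eqref{eq:WF} gives
\[
  \WF(w)\subset\{v=0\}\cup\{x=0,\ v\ge0\}.
\]
In particular \eqref{eq:normal} holds up to $O(h^\infty)$ in $C^\infty(\{0<|x|<2\eta\})$.

\emph{The constants.}
Applied to a fixed test function, the transpose of $E^{-1}U$ has an expansion in powers of $h$ whose coefficients are differential operators.
The first is multiplication by $1/e(x,0)$, because $\Phi(v)=O(v^2)$.
So (b) gives
\[
  w\to w_*:=\frac1{e(x,0)\,\Delta(e^{i(\theta_0+x)})}
\]
on the part of $G$ near $0$, and $-i(xw_*)'+\alpha_0w_*=0$ there.
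The function $xw_*$ is smooth at $0$ with value $-1/d$.
Letting $x\to0$ in $G$, we find $\alpha_0=0$.

The distribution
\[
  w_\alpha:=\int_0^\infty e^{ix\tau}\tau^{i\alpha}\,d\tau=\Gamma(1+i\alpha)(0-ix)^{-1-i\alpha}
\]
solves \eqref{eq:normal} exactly, and tends to $i/x$ for $x\ne0$.
Solving the ordinary differential equation \eqref{eq:normal} on either side of $0$, we find $C$ and $C_+$ such that, up to $O(h^\infty)$,
\[
  w-Cw_\alpha=0\quad(-2\eta<x<0),\qquad w-Cw_\alpha=C_+x^{-1-i\alpha}\quad(0<x<2\eta).
\]
Comparison with $w_*$ on $G$ shows that $C\to i/d$.

\emph{Uniqueness.}
Let $\chi\in C_c^\infty(-\eta,\eta)$ equal $1$ near $0$, and put $z=\chi(w-Cw_\alpha)$.
Let $\rho=-i\chi'(x)x^{-i\alpha}$ for $x>0$ and $\rho=0$ otherwise.
For $|\tau|\le\eta/h$ we have $i\tau\hat z'+\alpha\hat z=C_+\hat\rho+O(h^\infty)$, and this may be differentiated.
The result is
\begin{equation}\label{eq:Fourier}
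  i\bigl(\tau|\tau|^{-i\alpha}\hat z'\bigr)'=|\tau|^{-i\alpha}\bigl(C_+\hat\rho'+O(h^\infty)\bigr).
\end{equation}
Since $\WF(z)$ has no point with $v<0$, both $\hat z$ and $\hat z'$ are $O(h^\infty)$ at $\tau=-\eta/h$.
Integrating \eqref{eq:Fourier} over $[-\eta/h,0]$ gives $C_+(\hat\rho(0)+o(1))=O(h^\infty)$.
As $\hat\rho(0)\to i$, we get $C_+=O(h^\infty)$.
Integrating \eqref{eq:Fourier} from $0$ now shows that $\hat z'$, and hence $\hat z$, is $O(h^\infty)$ for $|\tau|\le\eta/h$.

Thus $w=Cw_\alpha$ microlocally near the origin, and so $u=C\,(U^{-1}EU)\,U^{-1}w_\alpha$ there.
This is \eqref{eq:model}, with $\mathsf a$ the left symbol of $U^{-1}EU$.
\end{proof}

\section{Double twist knots}
Here we prove Theorem~\ref{thm:twist}.
Part (1) is an application of the general theorems.

\begin{proof}[Proof of Theorem~\ref{thm:twist} (1)]
The standard genus one Seifert surface gives the presentation
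\[
  \langle y_1,y_2,\mu\mid\mu y_1^ay_2\mu^{-1}=y_1^a,\ \mu y_2^b\mu^{-1}=y_2^by_1\rangle,
  \qquad\lambda^{\pm1}=[y_1^a,y_2^b].
\]
Thus $y_1=[y_2^{-b},\mu]$ and $y_2=[y_1^{-a},\mu^{-1}]$.
In an irreducible $SU(2)$ representation neither is central, so $y_j$ has eigenvalues $e^{\pm i\beta_j}$ with $0<\beta_j<\pi$.
Two elements with eigenvalues $e^{\pm i\gamma}$ and $e^{\pm i\gamma'}$, whose axes make an angle $\psi$, have a commutator of trace $2-4\sin^2\gamma\sin^2\gamma'\sin^2\psi$.
Put $S=\sin^2(\theta/2)$, and let $\psi$ be the angle between the axes of $\mu$ and $y_2$.
Then
\[
  \sin^2(\beta_1/2)=S\sin^2(b\beta_2)\sin^2\psi<4b^2S\sin^2(\beta_2/2).
\]
Multiplying by the symmetric inequality gives $4abS>1$, that is, $\theta>\theta_0$.
Since $B=2$, Theorems~\ref{thm:limit} and~\ref{thm:growth} apply without rounding.

It remains to find $k$ and $\kappa$.
The relation $\tr(y_2\mu^{-1})=\tr\mu$ gives $|\cos\psi|=\cot(\theta/2)\tan(\beta_2/2)$, so
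\[
  \sin^2(\beta_1/2)\cos^2(\beta_2/2)=\sin^2(b\beta_2)\bigl(S-\sin^2(\beta_2/2)\bigr),
\]
and symmetrically.
Near the abelian character this yields $a\beta_1^2\sim b\beta_2^2$.
The product of the two equations then yields
\[
  4abS-1\sim\frac12\left(\frac{a^2-1}3+ab\right)\beta_1^2+\frac12\left(\frac{b^2-1}3+ab\right)\beta_2^2
  \sim\delta a\beta_1^2,
\]
where $\delta=(a+b)(4ab-1)/(6ab)$.
Let $\psi'$ be the angle between the axes of $y_1$ and $y_2$.
From $\tr(y_1^ay_2)=\tr y_1^a$ we get $\cos^2\psi'\to1/(4ab)$.
Hence $v\sim2ab\beta_1\beta_2\sin\psi'\sim\sqrt{4ab-1}\,a\beta_1^2$.
Since $\Delta=1-4abS$ and $d=\sqrt{4ab-1}$, we obtain $k=1$ and $\kappa=\delta/d^2$.
Theorem~\ref{thm:growth} gives $J_N\sim e^{\varepsilon\pi i/4}\sqrt{\pi N/(2\delta\theta_0)}$.
\end{proof}

For real zeroes we use K.~Habiro's formula \cite[\S14]{Ha}:
\begin{equation}\label{eq:Habiro}
  J_N(K_{a,-b};q)=\sum_{n=0}^{N-1}G_{a,n}(q)\,G_{b,n}(q^{-1})\prod_{j=1}^n(q^N+q^{-N}-q^j-q^{-j}),
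\end{equation}
where
\[
  G_{a,n}(q)=\sum_{n=n_a\ge\dots\ge n_1\ge0}\ \prod_{j=1}^{a-1}q^{n_j^2+n_j}\binom{n_{j+1}}{n_j}_q.
\]
Let $u_1,\dots,u_n$ be independent and uniform on $\{0,\dots,a-1\}$, and put
\[
  W_{a,n}:=2\sum_ju_j+\sum_{j<l}\bigl(\mathbf 1_{u_j<u_l}+2\min(u_j,u_l)\bigr).
\]
MacMahon's formula for $q$-multinomial coefficients, with $n_j=\#\{l\mid u_l\ge a-j\}$, gives $G_{a,n}(q)=a^n\,\E q^{W_{a,n}}$.
This model and the constants
\[
  m_a:=\frac{(a-1)(4a+1)}{6a},\qquad\sigma_a^2:=\frac{(a^2-1)(16a^2+1)}{180a^2}
\]
appear in \cite{Fa}.
Because \eqref{eq:Habiro} involves both $q$ and $q^{-1}$, we also need the explicit bound (2) below; compare \cite{BHT}.

\begin{lem}\label{lem:word}
Put $L_{a,n}(h):=\log\E\exp\bigl(h(W_{a,n}-\E W_{a,n})\bigr)$ for real $h$.
\begin{enumerate}
\item $\E W_{a,n}=(a-1)n+m_a\binom n2$.
\item $0\le L_{a,n}(h)\le(a^2-1)h^2n^3/6$.
\item If $n\to\infty$ and $h^2n^3\to\tau$, then $L_{a,n}(h)\to\sigma_a^2\tau/2$.
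\item For $h<0$, $\E e^{hW_{a,n}}$ is nonincreasing in $a$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), note that $u_1<u_2$ has probability $(a-1)/(2a)$, and that $\E\min(u_1,u_2)=\sum_{j<a}j^2/a^2$.
Raising one letter by $1$ raises each of the $n$ terms containing it by $0$, $1$ or $2$.
So $W_{a,n}$ is nondecreasing in each letter, which gives (4).

Now reveal the letters one at a time.
Given the earlier letters, the martingale increment is a centered function $f$ of the new letter $u$.
By the above, both $f$ and $g:=2n(u-\E u)-f$ are nondecreasing.
Chebyshev's covariance inequality gives $\E(he^{hf}g)\ge0$.
Therefore
\[
  \E e^{hf}\le\E\bigl(e^{hf}(1+hg)\bigr)\le\E e^{h(f+g)}
  =\frac{\sinh(anh)}{a\sinh(nh)}\le e^{(a^2-1)n^2h^2/6}.
\]
The last step follows from the product formula for $\sinh$ and the inequality $(1+a^2y)/(1+y)\le e^{(a^2-1)y}$ for $y\ge0$.
This proves the upper bound in (2), and the lower bound is Jensen's inequality.

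For (3), put $y=j/n$.
Up to a constant and a bounded term, the conditional expectation of $W_{a,n}$ given $u_j$ is $-(n/a)(a-1+y-u_j)^2$.
After the sum of these conditional expectations is subtracted, there remain $\binom n2$ bounded uncorrelated terms.
By the central limit theorem, $n^{-3/2}(W_{a,n}-\E W_{a,n})$ is asymptotically normal with variance
\[
  \frac1{a^2}\int_0^1\operatorname{Var}\bigl((u+y)^2\bigr)\,dy
  =\frac{a^2-1}{a^2}\left(\frac{a^2-4}{180}+\frac{3a^2+1}{36}\right)=\sigma_a^2.
\]
The bound (2) at $2h$ supplies the required uniform integrability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist} (2) and (3)]
Let $c\ne0$ be real, $h=c/N$, and $\rho=ab(2\cosh c-2)=1-\Delta(e^c)$.
The $n$th term of \eqref{eq:Habiro} is the positive number
\[
  T_n=\E e^{hW_{a,n}}\cdot\E e^{-hW_{b,n}}\cdot\prod_{j=1}^n\bigl(\rho-ab(2\cosh jh-2)\bigr).
\]
Suppose that $|c|\le\xi$, so that $\rho\le1$.
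The last product is then at most $\rho^ne^{-abh^2n^3/3}$.
If $a=b$, Lemma~\ref{lem:word} gives
\begin{equation}\label{eq:bound1}
  T_n\le\rho^ne^{-h^2n^3/3}.
\end{equation}
If $a>b$ and $c<0$, we bound the first factor using $W_{b+1,n}$, by Lemma~\ref{lem:word} (4).
Since $(b+1)^2+b^2-2<2ab$, we get
\begin{equation}\label{eq:bound2}
  T_n\le\rho^n\exp\left(-|h|(m_{b+1}-m_b)\tbinom n2\right).
\end{equation}
Here $m_a-m_b=(a-b)(4ab+1)/(6ab)>0$ for $a>b$.
In both cases $T_n\to\rho^n$ for fixed $n$.
For $|c|<\xi$, dominated convergence gives $J_N\to1/(1-\rho)$, which is (B).

Let $\rho=1$.
If $a=b$ and $n=\lfloor s|h|^{-2/3}\rfloor$, then $T_n\to\exp(-(a^2/3-\sigma_a^2)s^3)$.
By \eqref{eq:bound1} and dominated convergence,
\[
  |h|^{2/3}J_N\to\Gamma\left(\frac43\right)\left(\frac{a^2}3-\sigma_a^2\right)^{-1/3},
  \qquad\frac{a^2}3-\sigma_a^2=\frac{(4a^2+1)(11a^2+1)}{180a^2}.
\]
If $a>b$, $c=-\xi$ and $n=\lfloor s|h|^{-1/2}\rfloor$, then $T_n\to\exp(-(m_a-m_b)s^2/2)$.
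By \eqref{eq:bound2}, $|h|^{1/2}J_N\to\sqrt{\pi/(2(m_a-m_b))}$.
These are the stated formulas.

Finally let $a>b$ and $c>0$.
Keep only the term $n=\lfloor sN\rfloor$ with $0<s<1$.
The lower bound in Lemma~\ref{lem:word} (2) gives
\[
  \liminf_{N\to\infty}\frac{\log J_N}N\ge\frac{c(m_a-m_b)s^2}2
  +\int_0^s\log\bigl(\rho-ab(2\cosh cy-2)\bigr)\,dy.
\]
At $c=\xi$ the integral is $O(s^3)$, so the right hand side is positive for a small $s$.
For this $s$ it stays positive for all $c$ near $\xi$.
\end{proof}

\section{A pretzel knot}
We conclude with Theorem~\ref{thm:pretzel}.
Let $K=P(P_1,P_2,P_3)$ with $(P_1,P_2,P_3)=(-3,7,7)$.
Then $B=3$, $\Delta(t)=2t-3+2t^{-1}$, and $\theta_0=\arccos(3/4)<\pi/3$.
Convergence fails because the arc \eqref{eq:arc} runs toward smaller angles.

\begin{prop}\label{prop:pretzel}
This knot satisfies condition {\rm(a)} of Proposition~\ref{prop:model}, and $\kappa<0$.
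\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:pretzel}, assuming Proposition~\ref{prop:pretzel}]
Put $\epsilon_N(\theta)=|J_N(K;e^{i\theta/N})-1/\Delta(e^{i\theta})|$.
Suppose that $\epsilon_N\to0$ at every point of an interval $(\theta_1,\theta_0)$ with $\theta_1>0$.
By Baire's theorem there are open subintervals $G_j$ tending to $\theta_0$, on each of which the $J_N(K;e^{i\theta/N})$ are uniformly bounded.
Then $\int_{G_j}\epsilon_n\to0$, and so
\[
  \frac1\eta\int_\eta^{2\eta}h\sum_{nh\in G_j}\epsilon_n(nh)\,dh
  \le\sum_{\theta_1/(2\eta)\le n\le\theta_0/\eta}\frac2n\int_{G_j}\epsilon_n\longrightarrow0
  \qquad(\eta\to0).
\]
A diagonal argument gives a sequence $h\to0$ along which $h\sum_{nh\in G_j}\epsilon_n(nh)\to0$ for every $j$.
Any sequence is allowed in Section~\ref{sec:rec}, since $3\theta_0<2\pi$.
So (b) holds with $G=\bigcup_j(G_j-\theta_0)$, and \eqref{eq:model} follows.

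As $\kappa<0$, a point $x_*\in G$ near $0$ has the form $\phi(v_*)$ with $v_*>0$ small and $\phi'(v_*)\ne0$.
Let $\psi$ be a cutoff function around $v_*$.
Stationary phase in \eqref{eq:model} shows that $(\psi(hD)u)(x_*)$ has the exact order $h^{-1/2}$.
On the other hand,
\[
  (\psi(hD)u)(x_*)=\frac1{2\pi}\sum_nJ_n\,\hat\psi\left(\frac{x_n-x_*}h\right).
\]
This is bounded, since $J_n$ is bounded for $x_n$ near $x_*$ and polynomially bounded elsewhere.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pretzel}]
The exterior of $K$ contains no closed essential surface \cite{Oe}, and hence the meridian is not a boundary slope \cite[Theorem~2.0.3]{CGLS}.
A curve in $X_{\theta_0}$ would give an essential surface that is closed or has meridional boundary \cite{CS}.
So $X_{\theta_0}$ is finite, and $\theta_0$ is tame.

We use the Dehn presentation of the standard diagram.
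Let $g_1,g_2,g_3$ be the generators of the regions between the columns, and $p,p'$ those of the top and bottom regions.
The $j$th column gives the relation
\[
  p'=\varsigma_j^{P_j}(p),\qquad\varsigma_j(y):=g_{j+1}y^{-1}g_{j+2}\qquad(j\in\Z/3\Z).
\]
Take an irreducible representation of angle $\theta<\pi/3$, and regard the generators as points of $SU(2)=S^3$.
Both $p$ and $p'$ are at distance $\theta/2$ from every $g_j$.

The $g_j$ are distinct.
Indeed, if two coincide, then $p'$ is the reflection of $p$ in that point, which is the only point at distance $\theta/2$ from both.
Then all three coincide and the representation is abelian.
Lying on a small sphere, the $g_j$ therefore span a triangle in a great $2$-sphere $\Pi$.
Let $o$ be its circumcenter and $R<\pi/2$ its circumradius.
Let $\beta_j\le\theta$ be the length of the side opposite $g_j$, and $d_j$ the signed distance from $o$ to that side.
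With $\mathbf n$ a unit normal to $\Pi$, we can write
\[
  p=o\cos H+\mathbf n\sin H,\qquad p'=o\cos H\pm\mathbf n\sin H,\qquad\cos(\theta/2)=\cos R\cos H.
\]

Translate $g_{j+1},g_{j+2}$ to the quaternions $e^{\mp\mathbf i\beta_j/2}$.
The points equidistant from them are $y=s+z\mathbf j$ with $s$ real and $z$ complex, and $\varsigma_j(y)=s-e^{-\mathbf i\beta_j}z\mathbf j$.
So $p'$ arises from $p$ by the rotation through $\pi-P_j\beta_j$ about the $j$th side.
For $j=1$ this rotation is nontrivial, because $0<3\beta_1<\pi$.
Hence $p'=p$ only if $H=0$, and in all cases $p'$ is the mirror image of $p$ in $\Pi$.
In the plane orthogonal to the $j$th side, $p$ has coordinates $(\cos H\sin d_j,\sin H)$.
For the appropriate orientation of $\mathbf n$ we conclude that
\begin{equation}\label{eq:tetra}
  \sin d_j\cos(P_j\beta_j/2)=\tan H\sin(P_j\beta_j/2)\qquad(j=1,2,3).
\end{equation}
The equation for $j=1$ shows that the triangle determines $H$, and hence $p$.

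Suppose that $\ell=1$.
The top and bottom regions and the three bands form a genus one Seifert surface.
Its group has abelian image, so the image is centralized by a circle.
Bending along the surface by this circle, with the normalization $g_1=1$, fixes $g_2$ and $g_3$ and moves $p$ continuously.
This contradicts the previous paragraph, and proves (a).

Now follow the arc toward the abelian character.
Then $\beta_j\to0$, so $d_j\to0$ by \eqref{eq:tetra}.
Hence $R\to0$ and $\cot^2H\to\cot^2(\theta_0/2)=7$.
Let $\gamma_j$ be half the central angle of the $j$th side, so that $\sum\gamma_j=\pi$.
We have $\sin(\beta_j/2)=\sin R\sin\gamma_j$ and $\sin d_j=\tan(\beta_j/2)\cot\gamma_j$.
Thus \eqref{eq:tetra} becomes
\[
  \cot\gamma_j=Q_j\tan H,\qquad
  Q_j:=\frac{\tan(P_j\beta_j/2)}{\tan(\beta_j/2)}
  =P_j+\frac{P_j(P_j^2-1)}3R^2\sin^2\gamma_j+o(R^2).
\]
In particular $\sin^2\gamma_j\to7/(7+P_j^2)$.
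So $Q_1=-3-\frac72R^2+o(R^2)$ and $Q_2,Q_3=7+14R^2+o(R^2)$.
Since $\sum_{j<l}\cot\gamma_j\cot\gamma_l=1$,
\[
  \cot^2H=Q_1Q_2+Q_2Q_3+Q_3Q_1=7+63R^2+o(R^2).
\]
Consequently
\[
  \cos^2(\theta/2)=\cos^2R\cos^2H=\frac78\left(1+\frac{R^2}8+o(R^2)\right)>\frac78=\cos^2(\theta_0/2).
\]
Thus $\theta<\theta_0$ on the arc, that is, $\kappa<0$.
\end{proof}

\end{document}
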